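\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal A}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Stability of a Korteweg--de Vries equation at all lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the exponential decay rate of the linearized Korteweg--de Vries equation on an interval of arbitrary length $L$. The rate is comparable to $\dd(L)^2/L^3$, where $\dd$ is a weighted distance to the critical set. An explicit asymptotic formula for it holds both near the critical lengths and as $L\to\infty$. We also find the order of the logarithm of the observability constant for all times and lengths, and we split the state space into a slow and a fast part uniformly in $L$. This extends a theorem of Niu and Xiang on the neighborhood of one critical length. Finally, we prove that the decay rate multiplied by $L^3(\log L)^2$ has an explicit limiting distribution.
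\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a length $L>0$ and consider the linearized Korteweg--de Vries (KdV) system
\begin{equation}\label{eq:kdv}
\left\{\begin{array}{ll}
\p_ty+\p_x^3y+\p_xy=0&\text{in }(0,\infty)\times(0,L),\\
y(t,0)=y(t,L)=\p_xy(t,L)=0&\text{in }(0,\infty),\\
y(0,x)=y^0(x)&\text{in }(0,L).
\end{array}\right.
\end{equation}
Its solution is $y(t)=S(t)y^0$, where $S(t)$ is the contraction semigroup on $L^2(0,L)$ generated by
\[
\A\varphi=-\varphi'''-\varphi',\qquad D(\A)=\{\varphi\in H^3(0,L):\varphi(0)=\varphi(L)=\varphi'(L)=0\}.
\]
The energy $E(y)=\|y\|^2_{L^2(0,L)}$ satisfies \cite{Ro}
\begin{equation}\label{eq:energy}
E(y^0)-E(y(T))=\int_0^T|\p_xy(t,0)|^2dt .
\end{equation}
For an eigenvalue $\zeta$ of $\A$ put $\gamma_\zeta=-\Re\zeta\ge0$. We study the decay rate and the observability constant,
\[
\omega(L)=\inf_\zeta\gamma_\zeta,\qquad
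\Cc(T,L)=\sup_{y^0\ne0}\frac{E(y^0)}{\int_0^T|\p_xy(t,0)|^2dt}=\frac1{1-\|S(T)\|^2},
\]
and we seek estimates whose constants depend on no parameter.

\subsection{Review of the literature}
A \emph{pair} will always mean two integers $k\ge l\ge1$. Rosier \cite{Ro} proved that $\Cc(T,L)$ is finite exactly when $L$ lies outside the critical set
\[
\Nc=\{L_{k,l}\},\qquad L_{k,l}=2\pi\sqrt{\frac{k^2+kl+l^2}{3}} .
\]
Exponential stability for $L\notin\Nc$ follows \cite{PVZ}. Rosier's proof is by compactness. Krieger and Xiang \cite{KX} made the constant effective for $T$ larger than some $T_0(L)$.

The work closest to ours is that of Niu and Xiang \cite[Theorem 1.4]{NX}. They fix $L_0\in\Nc$ and take $0<|L-L_0|\le\pi^2/(3L_0^2)$. They then split $L^2(0,L)=H_\A(L)\oplus M_\A(L)$. On the first space they obtain a decay rate $C_0$ and an observability cost $K_0e^{K_0/\sqrt T}$. On the second, the rate lies between $m_0|L-L_0|^2$ and $M_0|L-L_0|^2$. All four constants depend on $L_0$, in a way that is not determined there.

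For a fixed length, a cost $e^{K/\sqrt T}$ was also obtained by H.-M. Nguyen (see \cite[Section 1.3.2]{NX}), and earlier by Lissy \cite{Li} for boundary conditions that make the operator skew-adjoint. After rescaling, $L\to\infty$ is a zero-dispersion limit. Loyola \cite{Lo} recently treated this limit for the opposite sign of the transport term, where there are no critical lengths.

\subsection{Motivations}
The gaps in $\Nc$ tend to zero at infinity. A large length is therefore close to many critical lengths at once, and an analysis near a single $L_0$ cannot say which of them governs the decay.

\begin{question}\label{q1}
What is the size of $\omega(L)$ on the whole half-line $L>0$? How do the constants of \cite{NX} depend on $L_0$?
\end{question}

Problems 1.2 and 1.3 of \cite{NX} concern $\Cc(T,L)$ as $T\to0$ and as $L\to L_0$. Their linear parts are special cases of the next question.

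\begin{question}\label{q2}
What is the size of $\Cc(T,L)$ when $T$ and $L$ both vary freely?
\end{question}

\begin{question}\label{q3}
How fast do solutions decay on a typical long interval?
\end{question}

\subsection{Statement of the results}
Throughout, $c$ and $C$ denote positive absolute constants. The constants implied by $O$ and $\asymp$ are absolute too, except in Section \ref{sec:law} and Appendix \ref{app:sums}. Set
\[
\dd(L)=\min_{k\ge l\ge1}l\,|L-L_{k,l}|,\qquad
\tau=\min\{L^2,L^3\},\qquad
\Phi=\Phi(T,L)=\min\Big\{\frac{L^2}{T},\frac{L^{3/2}}{T^{1/2}}\Big\}.
\]
The lengths $L_{k,1}$ start at $2\pi$ and have gaps at most $2\pi/\sqrt3<4$. Hence $\dd(L)\le2$ for $L\ge2\pi-2$, and $\dd(L)=2\pi-L$ for smaller $L$. For $L\ge2\pi-2$ we also set
\[
\gamma_{k,l}(L)=\frac{16\pi^4l^2(k+l)^2}{3L_{k,l}^5}\,\sin^2\frac{\pi kL}{L_{k,l}},\qquad
\Omega(L)=\min\{\gamma_{k,l}(L):|L-L_{k,l}|\le2\}.
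\]

\subsubsection{Stability and observability results}
Our main theorem addresses Problems \ref{q1} and \ref{q2}.

\begin{thm}\label{thm:main}
Let $L\in(0,\infty)\setminus\Nc$ and $\omega=\omega(L)$.
\begin{enumerate}
\item We have
\[
\omega\asymp\frac{\dd(L)^2}{L^3},\qquad e^{-\omega t}\le\|S(t)\|\le Ce^{-c\omega t}\quad(t\ge0).
\]
\item Suppose that $\dd(L)\le cL$, which holds near every critical length and for all large $L$. Then
\[
\omega=\Big(1+O\Big(\frac{\dd(L)}L\Big)\Big)\Omega(L),\qquad
e^{-\omega t}\le\|S(t)\|\le\Big(1+\frac{C\dd(L)^2}{L}\Big)e^{-\omega t}\quad(t\ge0).
\]
\item For every $T>0$,
\[
c\max\Big\{\frac1{\omega T},e^{c\Phi}\Big\}\le\Cc(T,L)\le C\Big(1+\frac1{\omega T}\Big)e^{C\Phi}.
\]
In particular, $\Cc(T,L)\asymp1+L^3/(\dd(L)^2T)$ for $T\ge\tau$, and for all $T>0$
\[
\log\big(1+\Cc(T,L)\big)\asymp\Phi(T,L)+\log\Big(2+\frac{L^3}{\dd(L)^2T}\Big).
\]
\end{enumerate}
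\end{thm}

\begin{rem}
By duality, $(\Cc(T,L)-1)^{1/2}$ is the cost of null controls acting through $\p_xy(t,L)$; see \cite[Proposition 2.4]{Lo}. Item 3 shows a regime that is not visible at a fixed length: for $L\le T\le L^2$ the exponent is $L^2/T$, as for the Schr\"odinger equation.
\end{rem}

The next theorem decomposes the state space at every length, critical or not.

\begin{thm}\label{thm:dec}
There is an absolute constant $\eps>0$ such that the following holds for every $L>0$. The set $\Sigma$ of eigenvalues with $\gamma_\zeta<\eps/\tau$ is finite and consists of simple eigenvalues. Let $\varphi_\zeta$, $\zeta\in\Sigma$, be normalized eigenfunctions, and let $H$ be the complementary spectral subspace. Write $y^0=\sum_{\zeta\in\Sigma}a_\zeta\varphi_\zeta+h$ with $h\in H$.
\begin{enumerate}
\item $\frac12\big(\sum|a_\zeta|^2+E(h)\big)\le E(y^0)\le\frac32\big(\sum|a_\zeta|^2+E(h)\big)$.
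\item Let $0<\nu\le\eps/\tau$, and suppose that $a_\zeta=0$ whenever $\gamma_\zeta<\nu$. Then
\[
E(y(t))\le e^{-2\nu(t-C\tau)}E(y^0)\qquad(t\ge0).
\]
\item For $T>0$ let $Y_T=E(h)+\sum\min\{1,\gamma_\zeta(T+\tau)\}|a_\zeta|^2$. Then
\[
ce^{-C\Phi}\,Y_T\le\int_0^T|\p_xy(t,0)|^2dt\le CY_T .
\]
\end{enumerate}
\end{thm}

The elements of $\Sigma$ are located in Section \ref{sec:spec}. Near a critical length we recover the decomposition of Niu and Xiang, with explicit dependence on $L_0$.

\begin{coro}\label{cor:crit}
Let $L_0\in\Nc$. Let $N_0$ be the number of imaginary eigenvalues at the length $L_0$, and let $l_0$ be the least $l$ among the pairs with $L_{k,l}=L_0$. For $|L-L_0|\le c/L_0$ these eigenvalues continue to $N_0$ simple eigenvalues. Let $M_\A(L)$ be their spectral subspace and $H_\A(L)$ the complementary one. Put
\[
\nu=\frac{c}{L_0^5}\ \text{ if }y^0\in H_\A(L),\qquad
\nu=\frac{c\,l_0^2(L-L_0)^2}{L_0^3}\ \text{ if }y^0\in M_\A(L),\ L\ne L_0 .
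\]
Then for all $t,T>0$
\[
E(y(t))\le Ce^{-2\nu t}E(y^0),\qquad
E(y^0)\le C\Big(1+\frac1{\nu(T+L^2)}\Big)e^{C\Phi}\int_0^T|\p_xy(t,0)|^2dt .
\]
Up to an absolute factor, the rate on $M_\A(L)$ is optimal for every $L_0$, and the rate on $H_\A(L)$ is optimal for infinitely many $L_0$.
\end{coro}

\begin{rem}
This window contains that of \cite{NX} for all but finitely many $L_0$. On the remaining part of their windows, Theorem \ref{thm:main} gives uniform estimates on all of $L^2(0,L)$.

Some prefactor in the decay estimates is necessary. Indeed, every subspace of $D(\A)$ of dimension two contains a datum $y^0\neq0$ with $\p_xy^0(0)=0$, and its energy has zero derivative at $t=0$.
\end{rem}

\subsubsection{Typical lengths}
The answer to Problem \ref{q3} is that the rate has order $L^{-3}(\log L)^{-2}$.

\begin{thm}\label{thm:law}
For every $x>0$,
\[
\lim_{R\to\infty}\frac1R\,\big|\{L\in(1,R):L^3(\log L)^2\omega(L)>x\}\big|=\exp\Big(-\frac{\sqrt x}{2\pi^2}\Big).
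\]
\end{thm}

\subsubsection{The nonlinear equation}
\begin{coro}\label{cor:nl}
Let $L\ge1$, $L\notin\Nc$, and add the term $y\p_xy$ to the equation in \eqref{eq:kdv}. If $y^0$ is real and $\|y^0\|_{L^2}\le c\,\dd(L)L^{-5/2}$, then $E(y(t))\le Ce^{-c\omega(L)t}E(y^0)$ for all $t\ge0$.
\end{coro}

Three points are not settled here. We do not identify the best constant in front of $\Phi$. We do not know whether the bounded function $L^3\omega(L)$ tends to zero as $L\to\infty$. We do not claim that the power of $L$ in Corollary \ref{cor:nl} is sharp.

\subsection*{Notations}
Functions are complex valued, except in Section \ref{sec:nl}. This changes neither $\|S(t)\|$ nor $\Cc(T,L)$. We write $\|\cdot\|$ for $L^2$ norms and operator norms, and $\|\cdot\|_1$ for the trace norm. A \emph{root vector} is a generalized eigenfunction. Sums over eigenvalues count algebraic multiplicities. For $v\in L^2(0,L)$ we put $f_v(t)=\p_x(S(t)v)(0)$.

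\section{Strategy of the proof}
We work directly with $\A$ and construct no control. There are four stages.

\medskip\noindent\textbf{Stage 1: the spectrum} (Sections \ref{sec:prelim} and \ref{sec:spec}). A comparison with periodic boundary conditions bounds the density of the eigenvalues. A change of spectral parameter then locates all the eigenvalues within $c/\tau$ of the imaginary axis, uniformly in $L$.

\medskip\noindent\textbf{Stage 2: short times} (Section \ref{sec:short}). The density bound alone shows that the boundary trace on $(0,T)$ controls the trace on $(0,\tau)$, at a cost $e^{C\Phi}$. An explicit datum shows that such a cost does occur.

\medskip\noindent\textbf{Stage 3: long times} (Section \ref{sec:long}). By \eqref{eq:energy}, inner products of decaying states equal inner products of their boundary traces. Hilbert's inequality and a Blaschke product then show that the slow modes are almost orthogonal to each other and to the remaining modes.

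\medskip\noindent\textbf{Stage 4: arithmetic} (Section \ref{sec:law}). The distribution of $\dd(L)$ is a problem about lattice points close to an ellipse. Widely separated ranges of $l$ turn out to be asymptotically independent.

\medskip
The nonlinear equation is treated in Section \ref{sec:nl}. Two technical lemmas are proved in the appendices.

\section{Preliminary}\label{sec:prelim}
We use two theorems on a trace class operator $R$ with eigenvalues $\lambda_j$ \cite{Si}: Weyl's inequality $\sum|\lambda_j|\le\|R\|_1$, and Lidskii's theorem $\sum\lambda_j=\operatorname{tr}R$.

\begin{lem}\label{lem:count}
Let $\Re\lambda=s>0$ and $\theta\in\{1/2,1/3\}$. Then
\begin{equation}\label{eq:count}
\sum_\zeta\frac1{|\lambda-\zeta|}\le\|(\lambda-\A)^{-1}\|_1\le C\big(s^{-1}+Ls^{\theta-1}\big).
\end{equation}
In particular, the sum is at most $CLs^{\theta-1}$ if $s\ge1/\tau$, and at most $C\tau$ if $s=1/\tau$.
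\end{lem}

\begin{proof}
Let $\A_{\rm per}$ be $-\p_x^3-\p_x$ with periodic boundary conditions. It is skew-adjoint, with eigenvalues $\ii(\xi^3-\xi)$, $\xi\in(2\pi/L)\mathbb Z$. The difference $(\lambda-\A)^{-1}-(\lambda-\A_{\rm per})^{-1}$ has norm at most $2/s$. Its range consists of solutions of $\varphi'''+\varphi'+\lambda\varphi=0$, so its rank is at most $3$ and its trace norm is at most $6/s$.

For $r>0$, the set $\{\xi\in\R:|\xi^3-\xi-\Im\lambda|\le r\}$ is a union of at most three intervals. Each of its points is within $r^{1/3}$ of a complex root of $\xi^3-\xi-\Im\lambda$, so its measure is at most $6r^{1/3}$. Its measure is also at most $Cr^{1/2}$, because $|3\xi^2-1|\ge r^{1/2}$ at distance at least $r^{1/2}$ from $\pm1/\sqrt3$. It therefore contains at most $3+CLr^\theta$ points of $(2\pi/L)\mathbb Z$. Hence
\[
\|(\lambda-\A_{\rm per})^{-1}\|_1\le\sum_{j\ge0}\frac{2}{2^js}\big(3+CL(2^js)^\theta\big),
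\]
which gives \eqref{eq:count}. Finally, $s^{-\theta}\le L$ for both values of $\theta$ when $s\ge1/\tau$, with equality for one of them when $s=1/\tau$.
\end{proof}

\begin{lem}\label{lem:complete}
Finite sums of root vectors of $\A$ are dense in $L^2(0,L)$.
\end{lem}

The contrary is asserted in passing in \cite{KX,NX}, so we include the proof. It is the classical argument for dissipative trace class operators \cite[Chapter V]{GK}; see also \cite{Sh}. No basis property is claimed.

\begin{proof}
The operator $R=(1-\A)^{-1}$ is trace class, and $\Re\langle Ru,u\rangle\ge\|Ru\|^2>0$ for $u\ne0$. Let $V$ be the closed span of the root vectors. Orthonormalizing Jordan chains gives an orthonormal basis $(e_j)$ of $V$ in which $R$ is triangular. Thus $\sum\langle Re_j,e_j\rangle$ is the sum of the eigenvalues of $R$, which is $\operatorname{tr}R$. For an orthonormal basis $(e_j')$ of $V^\perp$ we get $\sum\Re\langle Re_j',e_j'\rangle=0$. This forces $V^\perp=\{0\}$.
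\end{proof}

\section{Spectral analysis of the stationary operator}\label{sec:spec}
\subsection{The characteristic equation}
Let $u_\lambda$ solve $u'''+u'+\lambda u=0$ with $u(L)=u'(L)=0$ and $u''(L)=-1$. The eigenvalues of $\A$ are the zeros of $D(\lambda)=u_\lambda(0)$, and the spectrum is invariant under conjugation. A simple zero $\zeta$ is an algebraically simple eigenvalue. Indeed, a solution $v\in D(\A)$ of $(\A-\zeta)v=u_\zeta$ would differ from $\p_\lambda u_\lambda|_{\lambda=\zeta}$ by a multiple of $u_\zeta$, and this would give $D'(\zeta)=0$.

For $\Re b^2\le2$ define, with the principal square root,
\[
a=a(b)=\frac{\sqrt{12-3b^2}-b}2,\qquad\rho=\frac ba,\qquad P(b)=\frac{(1-b^2)\sqrt{12-3b^2}}9 .
\]
Then $a^2+ab+b^2=3$, so $a(a+b)=3-b^2\ne0$. Moreover
\[
a'(b)=-\frac{a+2b}{2a+b}=O(1),\qquad P'(b)=-\frac{ab(a+b)}{2a+b}.
\]
The roots of $\xi^3-\xi=P(b)$ are $\xi_1=(b-a)/3$, $\xi_2=\xi_1+a$ and $\xi_3=\xi_1-b$. For $\lambda=\ii P(b)$ and $b\ne0$ we have $u_\lambda(x)=\sum_je^{\ii\xi_j(x-L)}/\prod_{m\ne j}(\xi_j-\xi_m)$. Hence
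\begin{equation}\label{eq:D}
D(\ii P(b))=\frac{e^{-\ii\xi_1L}}{b(a+b)}\,G(b)=\frac{\ii Le^{-\ii\xi_1L}}{a+b}\big(\psi(\ii bL)-\psi(-\ii aL)\big),
\end{equation}
where
\[
G(b)=e^{\ii bL}-1-\rho\,(1-e^{-\ii aL}),\qquad\psi(z)=\frac{e^z-1}z=\int_0^1e^{sz}ds .
\]
By continuity, the last expression in \eqref{eq:D} is also valid at $b=0$.

To a pair $(k,l)$ we attach the numbers
\[
a_0=\frac{2\pi k}{L_{k,l}}\in[1,\sqrt3),\qquad b_0=\frac{2\pi l}{L_{k,l}}\in(0,1],\qquad d=L-L_{k,l},\qquad\eta=b_0|d| .
\]
Note that $a_0=a(b_0)$. If $|d|\le2$, then $L\asymp L_{k,l}$ and $|a_0d|\le2\sqrt3<2\pi$. In that case
\begin{equation}\label{eq:gamma}
\gamma_{k,l}(L)=\frac{b_0^2(a_0+b_0)^2}{3L_{k,l}}\sin^2\frac{a_0d}2\asymp\frac{l^2d^2}{L^3},\qquad\eta\asymp\frac{l|d|}L .
\end{equation}

\subsection{Eigenvalues close to the imaginary axis}
For a fixed pair and $d\to0$, the eigenvalue below is expanded in \cite[Section 4.2]{NX}. We need an estimate that is uniform in the pair and allows $d$ of order one.

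\begin{prop}\label{prop:exist}
There are absolute constants $\eta_0,z_0\in(0,1/2)$ with the following property. If $|d|\le2$ and $\eta\le\eta_0$, then $G$ has exactly one zero $b$ with $L|b-b_0|<z_0$. The number $\zeta_{k,l}=\ii P(b)$ is a simple eigenvalue, at distance at least $cL^{-2}$ from every other eigenvalue. It satisfies
\[
|\zeta_{k,l}-\ii P(b_0)|\le\frac{C\eta}L,\qquad-\Re\zeta_{k,l}=(1+O(\eta))\,\gamma_{k,l}(L)\asymp\frac{l^2d^2}{L^3}.
\]
\end{prop}

\begin{proof}
Put $\rho_0=b_0/a_0\le1$, $\alpha=a_0d$ and $\mu=\rho_0\alpha^2$. Then $\rho_0|\alpha|=\eta$, $\mu\le4\eta$ and $1/L\le Cb_0$. Also
\[
a_0L=2\pi k+\alpha,\qquad b_0L=2\pi l+\rho_0\alpha .
\]
Since $L>4$, the function $g(z)=G(b_0+z/L)$ is holomorphic and $O(1)$ on $|z|\le1$. Its value at the origin is
\[
g(0)=(e^{\ii\rho_0\alpha}-1-\ii\rho_0\alpha)+\rho_0(e^{-\ii\alpha}-1+\ii\alpha),
\]
so $|g(0)|\le\mu$. Using $1-\cos\rho_0\alpha=\rho_0^2(1-\cos\alpha)+O(\rho_0^2\alpha^4)$, we find
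\begin{equation}\label{eq:reg}
-\Re g(0)=2\rho_0(1+\rho_0)\sin^2(\alpha/2)+O(\mu^2).
\end{equation}
The main term is comparable to $\mu$. Next,
\[
g'(0)=\ii e^{\ii\rho_0\alpha}-\frac{\rho'(b_0)}L(1-e^{-\ii\alpha})-\ii\rho_0a'(b_0)e^{-\ii\alpha}=\ii J+O(\eta),
\]
where
\[
J=1-\rho_0a'(b_0)=\frac6{a_0(2a_0+b_0)}\in[1,2].
\]
Therefore $g(z)=g(0)+\ii Jz+O(\eta|z|+|z|^2)$ for $|z|\le1/2$.

Choose $z_0$ small, and then $\eta_0$ small. By Rouch\'e's theorem, $g$ has exactly one zero $z$ in $|z|<z_0$, and it is simple. The expansion gives first $|z|\le C\mu\le z_0/2$, and then $z=\ii g(0)/J+O(\eta\mu)$.

We have $|P'(b_0)|\asymp b_0$ and $\zeta_{k,l}=\ii P(b_0)+\ii P'(b_0)z/L+O(\mu^2/L^2)$. This proves the first estimate. Together with \eqref{eq:reg} it gives
\[
-\Re\zeta_{k,l}=\frac{|P'(b_0)|}{LJ}\,2\rho_0(1+\rho_0)\sin^2\frac\alpha2+O\Big(\frac{b_0\eta\mu}L\Big)
=(1+O(\eta))\frac{b_0^2(a_0+b_0)^2}{3L}\sin^2\frac\alpha2 .
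\]
Since $L=(1+O(\eta))L_{k,l}$, this is the second estimate.

Finally, the map $z'\mapsto\ii P(b_0+z'/L)$ has derivative of size $b_0/L$ at $z$, and second derivative $O(L^{-2})=O(b_0/L)$. It maps a small disc about $z$ conformally onto a set that contains the disc of center $\zeta_{k,l}$ and radius $cb_0/L\ge cL^{-2}$. By \eqref{eq:D}, the only zero of $D$ in this disc is the simple zero $\zeta_{k,l}$.
\end{proof}

\begin{prop}\label{prop:all}
There is an absolute constant $\eps_0>0$ with the following property. If $\zeta$ is an eigenvalue with $\gamma_\zeta\le\eps_0/\tau$, then $L>5$, and $\zeta$ or $\bar\zeta$ equals $\zeta_{k,l}$ for a pair with $|d|\le2$ and $\eta\le\eta_0$.
\end{prop}

\begin{proof}
Write $\eps_0=\kappa^4$ with $\kappa$ small. We may assume that $\zeta=-\gamma+\ii p$ with $p\ge0$.

\emph{Step 1: short intervals.} Multiply $\A\varphi=\zeta\varphi$ by $x\bar\varphi$, integrate, and take real parts. This gives $3\|\varphi'\|^2=\|\varphi\|^2+2\gamma\int x|\varphi|^2$. By Poincar\'e's inequality,
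\[
3\pi^2\le L^2+2\gamma L^3\le L^2+2\eps_0\max\{1,L\}.
\]
Hence $L>5$ and $\tau=L^2$.

\emph{Step 2: the parameter $b$.} Write $P(b)=\tilde P(b^2)$. The function $\tilde P$ maps $(-\infty,1]$ onto $[0,\infty)$ and satisfies $|\tilde P'|\ge1/3$ there. Its second derivative is bounded on $\Re w\le2$. So $p=\tilde P(w_*)$ with $w_*\le1$, and $p+\ii\gamma=\tilde P(w)$ with $|w-w_*|\le C\gamma$.

Let $b_*\in[0,1]\cup(-\ii[0,\infty))$ be a square root of $w_*$, and let $b$ be the square root of $w$ nearest to $b_*$. With $a_*=a(b_*)$ we obtain
\[
\zeta=\ii P(b),\qquad L|b-b_*|+L|a-a_*|\le C\kappa^2 .
\]
By \eqref{eq:D}, $\psi(\ii bL)=\psi(-\ii aL)$.

\emph{Step 3: $b_*\in[\pi/L,1]$.} Suppose that $b_*=-\ii r$ with $r\ge0$. Then $|a_*|\ge\sqrt3$ and $\Re(-\ii a_*L)=rL/2$. By Jensen's inequality, $\psi(rL)\ge e^{rL/2}$. Since $L>5$, we get
\[
|\psi(\ii bL)|\ge(1-C\kappa^2)e^{rL/2},\qquad|\psi(-\ii aL)|\le(2/5+C\kappa^2)e^{rL/2},
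\]
a contradiction. Suppose that $0\le b_*\le\pi/L$. Then $a_*\ge1$, so $|\psi(-\ii aL)|\le2/5+C\kappa^2$, whereas $|\psi(\ii bL)|\ge2/\pi-C\kappa^2$. This is again a contradiction.

\emph{Step 4: the pair.} Now $G(b)=0$, and $|G'|\le CL$ within distance $1/L$ of $[0,1]$. Hence $|G(b_*)|\le C\kappa^2$. Let $\rho_*=b_*/a_*\in(0,1]$. Taking squared moduli in $e^{\ii b_*L}-G(b_*)=1+\rho_*(1-e^{-\ii a_*L})$ yields
\[
4\rho_*(1+\rho_*)\sin^2(a_*L/2)\le C\kappa^2 .
\]
Write $a_*L=2\pi k+\alpha_*$ with $k\in\mathbb Z$ and $|\alpha_*|\le\pi$. Then $\rho_*|\alpha_*|\le C\kappa$, and so $|e^{\ii b_*L}-1|\le C\kappa$. Thus $b_*L=2\pi l+\beta_*$ with $l\in\mathbb Z$ and $|\beta_*|\le C\kappa$. Since $a_*L\ge b_*L\ge\pi$, we have $k\ge l\ge1$.

For the norm $\sqrt{(u^2+uv+v^2)/3}$ on $\R^2$, the vectors $(a_*L,b_*L)$ and $(2\pi k,2\pi l)$ have lengths $L$ and $L_{k,l}$. The triangle inequality gives
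\[
|d|\le(|\alpha_*|+|\beta_*|)/\sqrt3\le2 .
\]
Consequently $b_0\le C\rho_*$, and $\eta\le C\kappa$. Also $L(b-b_0)=L(b-b_*)+\beta_*-b_0d=O(\kappa)$. For small $\kappa$, the number $b$ is therefore the zero found in Proposition \ref{prop:exist}.
\end{proof}

\subsection{The decay rate}
\begin{prop}\label{prop:omega}
For $L\notin\Nc$ we have $\omega\asymp\dd^2/L^3$. If $\dd\le cL$, then $\omega=(1+O(\dd/L))\Omega$.
\end{prop}

\begin{proof}
By the last two propositions, every eigenvalue satisfies either $\gamma_\zeta\ge c\dd^2/L^3$ or $\gamma_\zeta\ge\eps_0/\tau\ge\eps_0/L^3$. Since $\dd\le2\pi$, we get $\omega\ge c\dd^2/L^3$.

Suppose that $\dd\le c_1L$ with $c_1$ small. Then $L\ge2\pi-2$ and $\dd\le2$, so $\Omega\asymp\dd^2/L^3$ by \eqref{eq:gamma}. A pair that realizes $\Omega$ has $l|d|\le C\dd$, hence $\eta\le C\dd/L\le\eta_0$. Proposition \ref{prop:exist} gives
\[
\omega\le(1+C\dd/L)\Omega<\eps_0/\tau .
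\]
By Proposition \ref{prop:all}, $\omega=-\Re\zeta_{k,l}$ for some pair. This pair has $l^2d^2\asymp\omega L^3\le C\dd^2$, so $\omega\ge(1-C\dd/L)\Omega$.

Suppose that $\dd>c_1L$. Then $L\le C$ and $\dd\asymp1$, and we must show that $\omega\le CL^{-3}$. Let $s=L^{-3}$ and $R=(s-\A)^{-1}$. Fix a nonzero $\varphi_0\in C_c^\infty(0,1)$, and put $\varphi=\varphi_0(\cdot/L)$ and $u=(s-\A)\varphi$. Then $\|u\|\le Cs\|\varphi\|$. Since $R+R^*\ge0$,
\[
\Re\operatorname{tr}R\ge\frac{\Re\langle Ru,u\rangle}{\|u\|^2}\ge\frac{s\|\varphi\|^2}{\|u\|^2}\ge cL^3 .
\]
Every eigenvalue satisfies $|s-\zeta|\ge|\zeta|\ge|\omega-\zeta|/2$. Lidskii's theorem and \eqref{eq:count} at $\lambda=\omega$ now give $cL^3\le C(\omega^{-1}+L\omega^{-2/3})$. Thus $\omega L^3\le C$.
\end{proof}

\section{Part I: Observation in short time}\label{sec:short}
\subsection{Propagation of the boundary trace}
The next proof combines two classical devices. One is the truncation of a mean-periodic function \cite{Ka}. The other is the Gevrey multiplier of the moment method (see \cite{Li}). No gap between the eigenvalues is required.

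\begin{prop}\label{prop:prop}
For all $L,T>0$ and $v\in L^2(0,L)$,
\[
\int_0^\infty e^{-2t/\tau}|f_v|^2dt\le Ce^{C\Phi}\int_0^T|f_v|^2dt .
\]
\end{prop}

\begin{proof}
By \eqref{eq:energy} and Lemma \ref{lem:complete}, we may assume that $v$ is a finite sum of root vectors. Then $f_v$ is an exponential polynomial, and $Q(\p_t)f_v=0$ for a finite product $Q(\lambda)=\prod(\lambda-\zeta)$. Each eigenvalue occurs in it at most as often as its multiplicity.

Let $\sigma=1/\tau$ and $\theta\in\{1/2,1/3\}$. By Lemma \ref{lem:count}, $|Q'(\lambda)/Q(\lambda)|\le CL(\Re\lambda)^{\theta-1}$ for $\Re\lambda\ge\sigma$. Integrate this along the polygonal path with vertices
\[
\sigma+\ii p,\qquad\sigma+|q|+\ii p,\qquad\sigma+|q|+\ii(p-q),\qquad\sigma+\ii(p-q).
\]
The result is
\begin{equation}\label{eq:mod}
|Q(\sigma+\ii(p-q))|\le e^{C_1L|q|^\theta}|Q(\sigma+\ii p)|\qquad(p,q\in\R).
\end{equation}

Put $u_\infty=e^{-\sigma t}f_v\mathbf 1_{(0,\infty)}$ and $u_T=e^{-\sigma t}f_v\mathbf 1_{(0,T)}$. The distribution $Q(\sigma+\p_t)u_\infty$ is supported at $0$, and it agrees with $Q(\sigma+\p_t)u_T$ on $(-\infty,T)$. Therefore, if $\chi\in C_c^\infty(-T,T)$ equals $1$ near $0$,
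\[
Q(\sigma+\p_t)u_\infty=\chi\,Q(\sigma+\p_t)u_T .
\]
Take Fourier transforms and use \eqref{eq:mod}:
\[
|\hat u_\infty(p)|\le\frac1{2\pi}\int|\hat\chi(q)|\,e^{C_1L|q|^\theta}\,|\hat u_T(p-q)|\,dq .
\]
With the cutoff of Lemma \ref{lem:cutoff}, Young's inequality gives
\[
\|u_\infty\|\le C\exp\big(C(LT^{-\theta})^{1/(1-\theta)}\big)\|u_T\| .
\]
The exponent is $CL^2/T$ for $\theta=1/2$, and $CL^{3/2}/T^{1/2}$ for $\theta=1/3$.
\end{proof}

\subsection{A datum that is hard to observe}
\begin{prop}\label{prop:lower}
For all $L,T>0$ we have $\Cc(T,L)\ge ce^{c\Phi}$.
\end{prop}

\begin{proof}
Let $n=\lfloor c_2\Phi\rfloor$ with $c_2$ small. Since $\Cc\ge1$, we may assume that $n\ge1$. Put
\[
\xi_*=1/\sqrt3,\qquad p_*=\xi_*^3-\xi_*,\qquad v(x)=e^{\ii\xi_*x}\sin^{3n}(\pi x/L).
\]
The function $v$ vanishes to order $3n$ at both endpoints. Hence $v\in D(\A^n)$, and the derivatives of order less than $n$ of $g(t)=e^{-\ii p_*t}f_v(t)$ vanish at $t=0$.

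Moreover, $v$ is a combination of mutually orthogonal exponentials $e^{\ii(\xi_*+r)x}$ with $|r|\le3\pi n/L$. The expression $-\p_x^3-\p_x-\ii p_*$ multiplies such an exponential by $\ii(\sqrt3r^2+r^3)$. By \eqref{eq:energy},
\[
\|g^{(n)}\|_{L^2(0,T)}\le\|(\A-\ii p_*)^nv\|\le C^n\Big(\frac{n^2}{L^2}+\frac{n^3}{L^3}\Big)^n\|v\| .
\]
Taylor's formula and $n!\ge(n/e)^n$ now give
\[
\|g\|_{L^2(0,T)}\le\frac{T^n}{n!}\|g^{(n)}\|_{L^2(0,T)}\le C^n\Big(\frac{nT}{L^2}+\frac{n^2T}{L^3}\Big)^n\|v\|\le C^n(c_2+c_2^2)^n\|v\|\le e^{-n}\|v\| .\qedhere
\]
\end{proof}

\section{Part II: Sharp stability analysis}\label{sec:long}
\subsection{Almost orthogonality of the slow modes}
In this subsection and the next we take $\tau$ as the unit of time. That is, we replace $\A$ by $\tau\A$ and $f_v(t)$ by $\sqrt\tau f_v(\tau t)$. The energy identity keeps its form, and Lemma \ref{lem:count} reads
\begin{equation}\label{eq:F1}
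\sum_\zeta|1+\ii p-\zeta|^{-1}\le C\qquad(p\in\R).
\end{equation}
By Propositions \ref{prop:exist} and \ref{prop:all}, we can fix an absolute constant $\eps_1\in(0,1]$ such that $\Sigma_1=\{\zeta:\gamma_\zeta<\eps_1\}$ is a finite set of simple eigenvalues, each at distance at least $2\eps_1$ from all other eigenvalues. The imaginary parts of the points of $\Sigma_1$ are then $\eps_1$-separated.

Let $M_1$ be the span of the normalized eigenfunctions $\varphi_\zeta$, $\zeta\in\Sigma_1$, and let $H_1$ be the complementary spectral subspace. By Lemma \ref{lem:complete}, the root vectors of the other eigenvalues span a dense subspace of $H_1$. For $v=\sum a_\zeta\varphi_\zeta\in M_1$ put $[v]^2=\sum\gamma_\zeta|a_\zeta|^2$.

\begin{prop}\label{prop:orth}
For $v=\sum a_\zeta\varphi_\zeta$ and $v'=\sum a'_\zeta\varphi_\zeta$ in $M_1$, and for $h\in H_1$,
\begin{gather}
\Big|\langle v,v'\rangle-\sum a_\zeta\overline{a'_\zeta}\Big|\le C[v][v'],\label{eq:o1}\\
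\|S(t)h\|^2\le Ce^{-\eps_1t}\|h\|^2,\label{eq:o2}\\
|\langle v,h\rangle|\le C[v]\,\|h\|,\label{eq:o3}\\
\sum|a_\zeta|^2+\|h\|^2\le C\|v+h\|^2 .\label{eq:o4}
\end{gather}
\end{prop}

Steps 2 and 4 below follow the usual treatment of exponential systems by interpolation in Hardy spaces; see \cite{Ni}.

\begin{proof}
\emph{Step 1.} Write $f_{\varphi_\zeta}(t)=c_\zeta e^{\zeta t}$. Polarizing \eqref{eq:energy} and differentiating at time zero gives
\[
-(\zeta+\overline{\zeta'})\langle\varphi_\zeta,\varphi_{\zeta'}\rangle=c_\zeta\overline{c_{\zeta'}},\qquad|c_\zeta|^2=2\gamma_\zeta .
\]
For distinct $\zeta,\zeta'\in\Sigma_1$ with imaginary parts $p,p'$,
\[
\frac1{\zeta+\overline{\zeta'}}=\frac1{\ii(p-p')}+O\Big(\frac1{(p-p')^2}\Big).
\]
The Hilbert inequality of Montgomery and Vaughan \cite{MV} states that, for $\delta$-separated real numbers, the matrix with off-diagonal entries $1/(p-p')$ and zero diagonal has norm at most $\pi/\delta$. The matrix of error terms is bounded by Schur's test. This proves \eqref{eq:o1}.

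\emph{Step 2.} Let $\Lambda$ be a finite family of eigenvalues with $\gamma_\zeta>0$, each repeated at most as often as its multiplicity. Set
\[
B_\Lambda(\lambda)=\prod_{\zeta\in\Lambda}\frac{\lambda-\zeta}{\lambda+\bar\zeta}.
\]
Let $\lambda=-s+\ii p$, with $0\le s\le1$, be at distance at least $\eps_1/2$ from $\Lambda$. Then $\gamma_\zeta\le|1+\ii p-\zeta|\le C|\lambda-\zeta|$ for $\zeta\in\Lambda$. By \eqref{eq:F1},
\begin{equation}\label{eq:B}
|B_\Lambda(\lambda)|^{-2}=\prod_{\zeta\in\Lambda}\Big(1+\frac{4s\gamma_\zeta}{|\lambda-\zeta|^2}\Big)\le C .
\end{equation}

Let $u$ be a finite sum of root vectors whose eigenvalues have $\gamma_\zeta>0$, and let $\Lambda$ list these eigenvalues with their multiplicities. The Laplace transform $F$ of $f_u$ is rational and vanishes at infinity. All poles of $B_\Lambda F$ lie in $\Re\lambda>0$, and $|B_\Lambda|=1$ on $\ii\R$. By partial fractions and Plancherel's theorem,
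\begin{equation}\label{eq:BF}
(B_\Lambda F)(\lambda)=\int_0^\infty e^{\lambda t}w(t)\,dt\quad(\Re\lambda\le0),\qquad\text{where }\|w\|=\|f_u\|=\|u\| .
\end{equation}
If $u=h\in H_1$, then \eqref{eq:B} holds on the whole line $\Re\lambda=-\eps_1/2$. Plancherel's theorem on that line gives
\begin{equation}\label{eq:weighted}
\int_0^\infty e^{\eps_1t}|f_h|^2dt\le C\|h\|^2 .
\end{equation}
Since $\|S(t)h\|^2=\int_t^\infty|f_h|^2$, we obtain \eqref{eq:o2}. Both estimates extend to $H_1$ by density.

\emph{Step 3.} By \eqref{eq:o1},
\[
\int_0^t|f_v|^2=\|v\|^2-\|S(t)v\|^2\le\sum(1-e^{-2\gamma_\zeta t})|a_\zeta|^2+C[v]^2\le C(1+t)[v]^2 .
\]
Hence $\int_0^\infty e^{-\eps_1t}|f_v|^2\le C[v]^2$. Because $S(t)h\to0$, we have $\langle v,h\rangle=\int_0^\infty f_v\overline{f_h}$. Now \eqref{eq:o3} follows from \eqref{eq:weighted} and the Cauchy--Schwarz inequality.

\emph{Step 4.} By \eqref{eq:o1} and \eqref{eq:o3}, an eigenfunction with $\gamma_\zeta=0$ is orthogonal to $H_1$ and to the other $\varphi_{\zeta'}$. So it suffices to prove \eqref{eq:o4} when $u=v+h$ is as in Step 2.

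For $\zeta\in\Sigma_1\cap\Lambda$, the residue of $F$ at $\zeta$ is $a_\zeta c_\zeta$. Hence, by \eqref{eq:B},
\[
|c_\zeta|\,|(B_\Lambda F)(\zeta)|=|a_\zeta|\,|B_{\Lambda\setminus\{\zeta\}}(\zeta)|\ge c|a_\zeta| .
\]
The functions $c_\zeta e^{\zeta t}\in L^2(0,\infty)$ have the same Gram matrix as the $\varphi_\zeta$. This matrix has norm at most $C$ by \eqref{eq:o1}. Therefore \eqref{eq:BF} yields
\[
\sum|a_\zeta|^2\le C\sum\Big|\int_0^\infty c_\zeta e^{\zeta t}w(t)\,dt\Big|^2\le C\|w\|^2=C\|u\|^2 .
\]
It follows that $\|v\|\le C\|u\|$, and then that $\|h\|\le C\|u\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dec}}
Let $\eps\le\eps_1/2$, and write $y^0=v+h$ with $v=\sum_\Sigma a_\zeta\varphi_\zeta$ and $h\in H$. Split $h$ further into a combination of the $\varphi_\zeta$, $\zeta\in\Sigma_1\setminus\Sigma$, and an element of $H_1$. Proposition \ref{prop:orth} gives
\[
\|S(t)h\|^2\le C_3e^{-2\eps t}\|h\|^2,\qquad|\langle v,h\rangle|\le C[v]\,\|h\|,
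\]
with constants that do not depend on $\eps$. Together with \eqref{eq:o1}, this shows that
\begin{equation}\label{eq:two}
\sum(1-C_2\gamma_\zeta)|a_\zeta|^2+\tfrac12E(h)\le E(y^0)\le\sum(1+C_2\gamma_\zeta)|a_\zeta|^2+\tfrac32E(h).
\end{equation}
Fix $\eps=\min\{\eps_1/2,1/(2C_2)\}$. Item 1 follows.

Choose an absolute $T_0$ with $2T_0\ge3C_2$ and $e^{2\eps T_0}\ge3C_3$. Apply the upper bound in \eqref{eq:two} to $y(t)$, and use $1+x\le(1-x)e^{3x}$ for $0\le x\le1/2$. We get
\begin{equation}\label{eq:later}
E(y(t))\le\sum(1-C_2\gamma_\zeta)e^{-2\gamma_\zeta(t-T_0)}|a_\zeta|^2+\tfrac12e^{-2\eps(t-T_0)}E(h).
\end{equation}
Comparison with the lower bound in \eqref{eq:two} proves item 2 for $t\ge T_0$. For $t\le T_0$, item 2 holds because the energy is nonincreasing.

For $T\ge T_0+1$, subtracting \eqref{eq:later} from the lower bound in \eqref{eq:two} gives $E(y^0)-E(y(T))\ge cY_T$. For $T\le T_0+1$, Proposition \ref{prop:prop} then gives
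\[
Y_T\le Y_{T_0+1}\le C\int_0^{T_0+1}|f_{y^0}|^2\le Ce^{C\Phi}\int_0^T|f_{y^0}|^2 .
\]
Conversely, \eqref{eq:two} at times $0$ and $T$ gives
\[
E(y^0)-E(y(T))\le\sum(1-e^{-2\gamma_\zeta T}+2C_2\gamma_\zeta)|a_\zeta|^2+\tfrac32E(h)\le CY_T .
\]
This proves item 3.\qed

\subsection{Proof of main results}
We return to the original unit of time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The estimates of $\omega$ are Proposition \ref{prop:omega}. Testing on eigenfunctions gives $\|S(t)\|\ge e^{-\omega t}$.

Apply item 2 of Theorem \ref{thm:dec} with $\nu=\min\{\omega,\eps/\tau\}$. It gives $\|S(t)\|\le e^{C\nu\tau}e^{-\nu t}$. Since $\omega\tau\le C$, we have $\nu\asymp\omega$, and item 1 follows. If $\dd\le cL$, then $\omega\tau\le C\dd^2/L\le\eps$. In that case $\nu=\omega$, and item 2 follows.

The upper bound in item 3 comes from Theorem \ref{thm:dec}, because $Y_T\ge c\min\{1,\omega T\}E(y^0)$. The lower bound comes from Proposition \ref{prop:lower} and from $\Cc(T,L)\ge(1-e^{-2\omega T})^{-1}$. For the last two assertions, note that $\Cc\ge1$, and that $\Phi\le1$ when $T\ge\tau$.
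\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
By Propositions \ref{prop:exist} and \ref{prop:all}, the imaginary eigenvalues at the length $L_0$ are the numbers $\pm\ii P(b_0)$ of the pairs with $L_{k,l}=L_0$. They are $c'L_0^{-2}$-separated for an absolute $c'>0$. For these pairs, $|\zeta_{k,l}(L)-\ii P(b_0)|\le C|L-L_0|/L_0$.

Take the constant in the window small. Then $\zeta_{k,k}$, if it occurs, equals its conjugate by the separation in Proposition \ref{prop:exist}. So the $\zeta_{k,l}$ and their conjugates are exactly $N_0$ simple eigenvalues. They lie in $\Sigma$, and their smallest decay rate is comparable to $l_0^2(L-L_0)^2/L_0^3$.

Every other point of $\Sigma$ comes from a pair with $L_{k,l}\ne L_0$. Such a pair has $|L_{k,l}^2-L_0^2|\ge4\pi^2/3$, hence $|L-L_{k,l}|\ge1/L_0$ and $\gamma_\zeta\ge cL_0^{-5}$. Both inequalities now follow from Theorem \ref{thm:dec}.

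Finally, let $j$ be large and $L_0=L_{3j^2-j,\,2j}$. Then $L_{3j^2,1}^2-L_0^2=4\pi^2/3$. At $L=L_0$, the eigenvalue $\zeta_{3j^2,1}$ has a decay rate comparable to $L_0^{-5}$. It is not imaginary, so its eigenfunction lies in $H_\A(L_0)$.
\end{proof}

\section{Distribution of the critical lengths}\label{sec:law}
We prove Theorem \ref{thm:law}. Put $s=3L^2/\pi^2$ and $m=2k+l$. Then $3L_{k,l}^2/\pi^2=m^2+3l^2$, where $m\equiv l\pmod2$ and $m\ge3l\ge3$.

Fix $u>0$ and $\vartheta\in(0,1)$, and let $X\to\infty$. Let $\mathbb P$ and $\mathbb E$ refer to the uniform probability on $I=[X^2,(1+\vartheta)X^2]$. Say that $(m,l)$ \emph{hits} $s$ if
\[
|s-m^2-3l^2|\le\Delta_l:=\frac{uX}{l\log X}.
\]
In this section, implied constants may depend on $u$ and $\vartheta$.

\begin{prop}\label{prop:hit}
$\displaystyle\limsup_{X\to\infty}\big|\mathbb P(s\text{ is not hit})-e^{-u/4}\big|\le u\vartheta$.
\end{prop}

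The proof uses Bernstein's device of long blocks separated by short gaps.

\subsection{Reduction to separated blocks}
A point that hits some $s\in I$ has $X/2<m\le2X$ and $l\le X$. So for every set $\mathcal I$ of integers,
\begin{equation}\label{eq:union}
\mathbb P(\text{there is a hit with }l\in\mathcal I)\ll\frac1{\log X}\sum_{l\in\mathcal I,\ l\le X}\frac1l .
\end{equation}
Fix a large integer $J$, and put $\delta=1/(2J)$ and $\eta=\delta^2$. Below, $o(\cdot)$ refers to $X\to\infty$ with $J$ fixed.

A hit with $l\le X^{1/2-\eta}$ forces $|s-m^2|=o(X)$, which has probability $o(1)$. Define the blocks
\[
\mathcal I_j=\big(X^{1/2+(j-1)\delta+\eta},\,X^{1/2+j\delta-\eta}\big],\qquad1\le j\le J-1 .
\]
By \eqref{eq:union}, the probability of a hit with $l$ outside all the blocks is $O(\delta)+o(1)$.

For $s\in\R$, let $Z_j(s)$ be the number of hits with $l\in\mathcal I_j$ and $X/2<m\le2X$. In this range the condition $m\ge3l$ is automatic. We divide $\mathcal I_j$ into $O(\delta\log X)$ dyadic pieces $\mathcal I_j\cap(\ell,2\ell]$, starting from its left endpoint.

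\begin{lem}\label{lem:pairs}
For large $X$ we have $\int_\R Z_j(Z_j-1)\ll\delta^2X^2$ and $\int_\R Z_j^2\ll X^2$, with constants independent of $J$.
\end{lem}

\begin{proof}
Suppose that distinct points $(m,l)$ and $(m',l')$, with $l\le l'$, hit the same $s$. Let $\ell\le\ell'$ label their dyadic pieces, and put $v=l'-l$ and $w=m-m'$. Then
\[
w(m+m')=3v(2l+v)+r,\qquad r\in\mathbb Z,\quad|r|\le2\Delta_\ell=o(\ell).
\]
If $v=0$, then $w=0$, which is excluded. So $v\ge1$, $w\ge1$ and $w\asymp v\ell'/X$. In particular $w\ll\ell'^2/X\le\ell$, because $\ell'\le\ell X^\delta$ and $\ell'\le X^{1-\delta}$.

Fix $v$ and $w$, and let $g=\gcd(6v,w)$. The two points are determined by $(l,r)$, and
\[
6vl+3v^2+r\equiv0\pmod w .
\]
There are $O(\Delta_\ell/g+1)$ possible values of $r$. Each confines $l$ to one class modulo $w/g$, which leaves $O(\ell g/w)$ values of $l$. Also $\sum_{v\le2\ell'}\gcd(6v,w)\le12\ell'd(w)$, where $d(w)$ is the number of divisors of $w$. So the number of possibilities for the two points is
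\[
\ll\sum_{v\le2\ell'}\ \sum_{w\asymp v\ell'/X}\frac{\ell(\Delta_\ell+g)}w\ll\ell\ell'(\Delta_\ell+\log^2X)\ll\ell\ell'\Delta_\ell .
\]
Each contributes $O(\Delta_{\ell'})$ to the integral, and $\ell\Delta_\ell\,\ell'\Delta_{\ell'}\ll X^2/\log^2X$. Summing over $\ell$ and $\ell'$ proves the first bound. The second follows, since $\int Z_j\ll\delta X^2$.
\end{proof}

\subsection{Equidistribution at small scales}
Write $e(x)=e^{2\pi\ii x}$ and, in this subsection, $\hat K(\alpha)=\int K(s)e(-\alpha s)\,ds$. Fix a real even Schwartz function $K$ such that $\hat K=1$ on $[-1/2,1/2]$ and $\hat K=0$ outside $[-1,1]$. Put $K_h=h^{-1}K(\cdot/h)$ and $h_j=X^{1/2-(j-1)\delta}$ for $1\le j\le J-1$.

\begin{lem}\label{lem:equi}
$\displaystyle\mathbb E\Big|K_{h_j}*Z_j(s)-\frac{u(\delta-2\eta)X}{2\sqrt s}\Big|^2=o(1)$.
\end{lem}

\begin{proof}
We first smooth at the larger scale $h_0=X^{1+\eta}$. Let $s\in I$ and $s'=s+o(X^2)$. As a function of $m>0$, $K_{h_0}(s'-m^2)$ has total variation $O(1/h_0)$. Its sum over the $m\in(X/2,2X]$ of a given parity is therefore
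\[
\frac12\int_{X/2}^{2X}K_{h_0}(s'-m^2)\,dm+O(1/h_0)=\frac{1+o(1)}{4\sqrt s}.
\]
Take $s'=s-3l^2-r$, integrate over $|r|\le\Delta_l$, and sum over $l\in\mathcal I_j$. Uniformly on $I$, this gives
\[
K_{h_0}*Z_j(s)=\frac{u(\delta-2\eta)X}{2\sqrt s}+o(1).
\]
By Plancherel's theorem, it remains to prove that
\begin{equation}\label{eq:minor}
\int_{1/(2h_0)\le|\alpha|\le1/h_j}|\hat Z_j(\alpha)|^2d\alpha=o(X^2).
\end{equation}

We have
\[
\hat Z_j(\alpha)=\sum_{m,l}\frac{\sin(2\pi\alpha\Delta_l)}{\pi\alpha}\,e(-\alpha m^2-3\alpha l^2).
\]
Every dyadic piece satisfies $\ell h_j\ge X^{1+\eta}$, so $|\alpha|\Delta_l=o(1)$ in \eqref{eq:minor}. Thus the weight is positive, decreasing in $l$, and at most $2\Delta_l$. Separate the two parities and sum by parts in $l$. In the notation of Lemma \ref{lem:weyl},
\[
|\hat Z_j(\alpha)|\ll\sum_\ell\frac X\ell\,V_X(\alpha)V_\ell(3\alpha).
\]
We integrate $V_X(\alpha)^2V_\ell(3\alpha)^2$ over three ranges, using Lemma \ref{lem:weyl} with $\kappa=\eta/2$. Here the constants may depend on $\eta$.
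\begin{itemize}
\item On $1/(2h_0)\le|\alpha|\le1/(16X)$, the pointwise bounds give $O(h_0^3(X\ell)^{-2})=O(X^2/\ell^2)$.
\item On $1/(16X)\le|\alpha|\le1/(48\ell)$, consider a dyadic part $|\alpha|\asymp\beta$. There $V_\ell(3\alpha)^2\ll(\ell\beta)^{-2}$, and $\int V_X^2\ll\beta X^{1+\kappa}$ by the Cauchy--Schwarz inequality. The total is $O(X^{2+\kappa}/\ell^2)$.
\item On $1/(48\ell)\le|\alpha|\le1/h_j$, the two fourth moments give $O(X^{1+\kappa}\ell/h_j)$.
\end{itemize}
Since $\ell\ge X^{1/2+\eta}$ and $\ell h_j\ge X^{1+\eta}$, each bound is $O(\ell^2X^{-\eta/2})$. So the integral in \eqref{eq:minor} is $O(X^{2-\eta/2}\log^2X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}
\begin{proof}[Proof of Proposition \ref{prop:hit}]
Let $F_j$ be the indicator of $\{s\in I:Z_1(s)=\dots=Z_j(s)=0\}$, with $F_0=\mathbf 1_I$. The function $F_{j-1}$ has $O(X^{3/2+(j-1)\delta-\eta})=O(X^{2-\eta}/h_j)$ jumps. An indicator $F$ with $n$ jumps satisfies $\|F-F(\cdot-r)\|^2\le n|r|$. Hence
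\[
\|F_{j-1}-K_{h_j}*F_{j-1}\|^2\ll X^{2-\eta}.
\]
By Lemma \ref{lem:pairs}, it follows that $\int F_{j-1}Z_j=\int F_{j-1}\,(K_{h_j}*Z_j)+o(X^2)$. Since $|X/\sqrt s-1|\le\vartheta$ on $I$, Lemma \ref{lem:equi} gives
\[
\Big|\mathbb E(F_{j-1}Z_j)-\frac{u\delta}2\,\mathbb EF_{j-1}\Big|\le u\delta\vartheta+O(\delta^2)+o(1).
\]
Every integer $Z\ge0$ satisfies $0\le\mathbf 1_{Z=0}-(1-Z)\le Z(Z-1)$. Using Lemma \ref{lem:pairs} again, we find
\[
\Big|\mathbb EF_j-\Big(1-\frac u{4J}\Big)\mathbb EF_{j-1}\Big|\le u\delta\vartheta+O(\delta^2)+o(1).
\]
After $J-1$ steps, and after accounting for the hits outside the blocks,
\[
\Big|\mathbb P(s\text{ is not hit})-\Big(1-\frac u{4J}\Big)^{J-1}\Big|\le u\vartheta+O(\delta)+o(1).
\]
Let $X\to\infty$, and then $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $s=3L^2/\pi^2\in I$. Only pairs with $|L-L_{k,l}|\le2$ can hit $s$ or realize $\dd(L)$. For them,
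\[
\frac{l\,|s-m^2-3l^2|\log X}X=\frac{2\sqrt3}\pi\,l\,|L-L_{k,l}|\log L\cdot\frac{\sqrt s}X\,(1+o(1)).
\]
On $I$, the factor $\sqrt s/X$ lies in $[1,1+\vartheta]$, and $ds/dL$ varies by a factor at most $1+\vartheta$. Cover $(1,R)$ by consecutive intervals of this type, apply Proposition \ref{prop:hit} on each, and then let $\vartheta\to0$. For every $v>0$ we obtain
\begin{equation}\label{eq:dlaw}
\lim_{R\to\infty}\frac1R\,\big|\{L\in(1,R):\dd(L)\log L>v\}\big|=\exp\Big(-\frac{\sqrt3\,v}{2\pi}\Big).
\end{equation}

Suppose that $\dd(L)\log L\le v$. By \eqref{eq:gamma}, the pairs that realize $\dd(L)$ or $\Omega(L)$ satisfy $l|L-L_{k,l}|\le Cv/\log L$. By \eqref{eq:union}, outside a set of lengths of density zero, all such pairs have $l\le L/\log L$. For them $b_0\to0$, $a_0\to\sqrt3$ and $d\to0$. So \eqref{eq:gamma} gives
\[
L^3\gamma_{k,l}(L)=(3\pi^2+o(1))\,l^2(L-L_{k,l})^2 .
\]
Since $v$ is arbitrary, \eqref{eq:dlaw} and Proposition \ref{prop:omega} show that $L^3\omega(L)/\dd(L)^2\to3\pi^2$ in density. The theorem now follows from \eqref{eq:dlaw} with $x=3\pi^2v^2$.
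\end{proof}

\section{Nonlinear case}\label{sec:nl}
For real $y^0\in L^2(0,L)$, the nonlinear system has a unique mild solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H_0^1)$. It satisfies \eqref{eq:energy} and the integrated form of
\begin{equation}\label{eq:kato}
\frac d{dt}\int xy^2+3\int(\p_xy)^2=\int y^2+\frac23\int y^3;
\end{equation}
see \cite{Ro,PVZ,CCS}.

\begin{proof}[Proof of Corollary \ref{cor:nl}]
Put $T=L^2$ and $E_0=E(y^0)$. By Theorem \ref{thm:main}, the hypothesis gives $E_0\le c_3\omega/T\le1$, where $c_3$ is as small as we wish.

We have $\|y\|_\infty^2\le\|y\|\,\|\p_xy\|$, so $\int|y|^3\le E_0+\|\p_xy\|^2$. Then \eqref{eq:kato} gives $\int_0^T\|\p_xy\|^2\le CTE_0$. By H\"older's inequality,
\[
\int_0^T\|y\p_xy\|\,dt\le E_0^{1/4}\int_0^T\|\p_xy\|^{3/2}dt\le CTE_0 .
\]
Item 3 of Theorem \ref{thm:main} gives $\|f_{y^0}\|^2_{L^2(0,T)}\ge c_4\omega TE_0$. By Duhamel's formula and the bound $\|f_v\|\le\|v\|$,
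\[
\|\p_xy(\cdot,0)\|_{L^2(0,T)}\ge(c_4\omega TE_0)^{1/2}-CTE_0\ge\tfrac12(c_4\omega TE_0)^{1/2}.
\]
Hence $E(y(T))\le(1-c_4\omega T/4)E_0$. We iterate this estimate and use $\omega T\le C$.
\end{proof}

\begin{rem}
Near a fixed $L_0\in\Nc$, the radius in Corollary \ref{cor:nl} is proportional to $|L-L_0|$. When $L_0=2\pi k$, this order cannot be improved, because of stationary solutions of the kind found in \cite{DN}. For small $\beta$, the solution of $y''+y+y^2/2=\beta$ with $y(0)=y'(0)=0$ has amplitude $O(|\beta|)$ and period $2\pi(1-\beta/2+O(\beta^2))$. Choosing $\beta$ so that $k$ periods equal $L$ gives a nonzero stationary solution of norm $O_k(|L-L_0|)$.
\end{rem}

\appendix
\section{A Gevrey cutoff}
\begin{lem}\label{lem:cutoff}
Let $K,T>0$ and $\theta\in\{1/2,1/3\}$. There is $\chi\in C_c^\infty(-T,T)$, equal to $1$ near $0$, whose Fourier transform $\hat\chi(q)=\int\chi(t)e^{-\ii qt}dt$ satisfies
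\[
\int|\hat\chi(q)|\,e^{K|q|^\theta}dq\le C\exp\big(C(KT^{-\theta})^{1/(1-\theta)}\big).
\]
\end{lem}

\begin{proof}
By scaling we may take $T=1$. Let $n$ be the least integer with $n^{1-\theta}\ge(8e)^\theta(K+1)$, and put
\[
r_j=\frac1{8n}\min\{1,(n/j)^{1/\theta}\}\qquad(j\ge1).
\]
Then $\sum r_j\le1/4$. As in the standard construction, let $\chi$ be the convolution of $\mathbf 1_{[-1/2,1/2]}$ with the uniform probability measures on all the intervals $[-r_j,r_j]$. It equals $1$ near $0$ and is supported in $[-3/4,3/4]$. Also $|\hat\chi(q)|\le\prod_j\min\{1,1/(r_j|q|)\}$.

If $|q|\ge8en$, then $r_j|q|\ge e$ for all $j\le n(|q|/(8en))^\theta$. Hence, for every real $q$,
\[
|\hat\chi(q)|\le\exp\big(n-n(|q|/(8en))^\theta\big)\le\exp\big(n-(K+1)|q|^\theta\big).
\]
So $\chi$ is smooth, and the integral is at most $Ce^n$.
\end{proof}

\section{Quadratic exponential sums}\label{app:sums}
For large $N$, let $V_N(\alpha)$ be the maximum of $|\sum e(\alpha n^2)|$ over all sums in which $n$ runs through the integers of one parity in a subinterval of $[N/2,2N]$.

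\begin{lem}\label{lem:weyl}
If $0<|\alpha|\le1/(16N)$, then $V_N(\alpha)\ll1/(N|\alpha|)$. For all $\beta,\kappa>0$,
\[
\int_{1/(16N)\le|\alpha|\le\beta}V_N(\alpha)^4d\alpha\ll_\kappa\beta N^{2+\kappa}.
\]
\end{lem}

\begin{proof}
Write $n=2n'$ or $n=2n'+1$. The phase is a quadratic polynomial in $n'$, with leading coefficient $4\alpha$ and derivative $4\alpha n$.

The Kusmin--Landau inequality \cite[Theorem 2.1]{GrK} bounds an exponential sum by $O(1/\lambda)$ if the derivative of the phase is monotone and stays at distance at least $\lambda$ from $\mathbb Z$. This gives the first claim.

Weyl's inequality \cite[Lemma 2.4]{Va} gives
\[
V_N(\alpha)^2\le C_\kappa N^{\kappa/3}(N^2/q+N+q)\qquad\text{if }|4\alpha-r/q|\le q^{-2},\ \gcd(r,q)=1 .
\]
For $1\le Y<N/4$, let $U_Y$ be the set of $\alpha$ in the range of integration with $V_N(\alpha)^2>3C_\kappa N^{2+\kappa/3}/Y$. Given $\alpha\in U_Y$, Dirichlet's theorem provides a reduced fraction with $q\le N^2/Y$ and $|4\alpha-r/q|\le Y/(qN^2)$. Weyl's inequality forces $q<Y$. Moreover $r\ne0$, since $|4\alpha|\ge1/(4N)$. Therefore $1\le|r|\le8q\beta$, and
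\[
|U_Y|\ll\sum_{q<Y}q\beta\,\frac Y{qN^2}\le\frac{\beta Y^2}{N^2}.
\]
The set $U_1$ is empty. Outside the sets $U_Y$ with $Y=1,2,4,\dots$, we have $V_N^2\ll_\kappa N^{1+\kappa/3}$. Summing over these $O(\log N)$ values of $Y$ proves the second claim.
\end{proof}

\end{document}
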